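\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the weak Weyl principle in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Faifman and T.~Wannerer studied whether two norms that induce the same
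Finsler metric on a submanifold also induce the same Holmes--Thompson
intrinsic volumes on it. They showed that this is always so in codimension at
most two, that it is generically so when the codimension does not exceed the
dimension, and that it is false in general. We give short proofs of their
three main theorems, based on a first variation formula and the Fourier slice
theorem. We also answer one of their questions, by showing that the generic
statement holds on an open dense set of immersions.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H.~Weyl \cite{Weyl}, the intrinsic volumes of a submanifold of
Euclidean space can be computed from its Riemannian metric. It is natural to
ask how much of this survives when the Euclidean norm is replaced by another
one. Throughout, the unit sphere of a norm is smooth and has positive
curvature.

An $n$-dimensional normed space $(V,F)$ has intrinsic volumes of its own. By
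the work of J.C.~\'Alvarez Paiva and E.~Fernandes \cite{AF1} and of A.~Bernig
\cite{Bernig}, there is for each $k$ a continuous, translation-invariant, even
valuation $\mu_k^F$ of degree $k$ that restricts to the Holmes--Thompson volume
on all $k$-dimensional subspaces. It is unique by a theorem of D.~Klain
\cite{Klain}, and is called the $k$th \emph{Holmes--Thompson intrinsic volume}.
For $k=1$, the normalization says that $\mu_1^F([0,y])=F(y)$.

J.H.G.~Fu conjectured \cite[p.~107]{AleskerFuBook} that the restriction of
$\mu_k^F$ to a submanifold depends only on the induced Finsler metric.
D.~Faifman and T.~Wannerer \cite{FW} disproved this, and discovered that in
small codimension a weaker statement is true, in which the norm varies but the
immersion does not. The aim of this note is to simplify their proofs, which
are the only ones we know of. We follow the numbering of the arXiv version of
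\cite{FW}.

\subsection{Main results}
Let $M$ be a manifold of dimension $m$ without boundary, and let
$e\colon M\looparrowright V$ be an immersion. We regard the tangent spaces of
$M$ as linear subspaces of $V$.

\begin{definition}[\cite{FW}]
The \emph{weak Weyl principle} (WWP) holds at $p\in M$ if, for every open
neighborhood $U$ of $p$, any two norms $F,F'$ that agree on
$\bigcup_{x\in U}T_xM$ satisfy $\mu_k^F|_U=\mu_k^{F'}|_U$ for all $k\geq1$.
It holds for $e$ if it holds at every point.
\end{definition}

Fix an inner product on $V$. Let $SM$ be the unit tangent bundle and $h$ the
second fundamental form. The values of $h_p$ span the \emph{first normal
space} $\calN_p^1\subset T_pM^\perp$, and $\calO_p^2=T_pM\oplus\calN_p^1$ is
the \emph{second osculating space}. Define $\theta\colon TM\to V$ by
$\theta(x,v)=v$. One calls $M$ \emph{directionally regular} at $(p,u)\in SM$
if the restriction $\theta\colon SM\to S^{n-1}$ has rank $\min(2m-1,n-1)$
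there. The three main theorems of \cite{FW} are the following.

\begin{MainTheorem}\label{thm:A}
Every immersion with $n\leq m+2$ satisfies WWP. For $m+3\leq n\leq 2m$, there
is a dense residual set of immersions $M\looparrowright V$, with respect to
the Whitney topology, all of which satisfy WWP.
\end{MainTheorem}

\begin{MainTheorem}\label{thm:B}
Let $m\geq3$. If $M$ is directionally regular at $(p,u)$ and
$\dim\calO_p^2>2m$, then WWP fails at $p$.
\end{MainTheorem}

\begin{MainTheorem}\label{thm:C}
Let $F,F'$ be norms such that $\partial_N^jF(u)=\partial_N^jF'(u)$ whenever
$(p,u)\in SM$, $N\in\calN_p^1$ and $0\leq j\leq m-1$. Then
$\mu_k^F|_M=\mu_k^{F'}|_M$ for all $k$.
\end{MainTheorem}

Here $\partial_N$ is the directional derivative in $V$. In \cite{FW} the
derivatives are taken along great circles. This gives the same hypothesis,
because $F(\cos t\,u+\sin t\,N)=\cos t\,F(u+\tan t\,N)$ for small $t$.

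The main work in \cite{FW} is to relate certain integrals over hemispheres to
the normal derivatives of $F$. This is done in \cite[Section~4.2]{FW} by
induction on the order of the derivative, using a six-term recursion, a sign
count over its paths, and the inversion of an alternating sum of Radon-type
transforms by means of Legendre polynomials and Sobolev estimates. Our
observation is that, after central projection, these integrals are moments of
the Fourier transform of $F$ over affine subspaces. The Fourier slice theorem
then treats all orders at once (Lemma~\ref{lem:slice}).

There are two further simplifications. We obtain the integrals from Cartan's
formula and one Jacobian, with no use of generalized valuations, the Rumin
differential or blow-ups. And we deduce Theorem~\ref{thm:B} by integrating
along three parallel lines, without inverting the hemispherical transform.

Several ideas are kept from \cite{FW}: the reduction to $k=1$, the integrals
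themselves, the case distinction in codimension two, and the perturbation of
the norm in Theorem~\ref{thm:B}. Detecting a valuation by its first variation
is a method we take from A.~Bernig and J.H.G.~Fu \cite[Section~2]{BernigFu}.
The link between the cosine and Fourier transforms is classical, see
\cite{Koldobsky}, and Fourier transforms of norms were applied to the
Holmes--Thompson volume in \cite{AF2}.

\subsection{Plan of the paper}
Section~\ref{sec:background} lists the general facts that we quote.
Section~\ref{sec:variation} gives a criterion for two restricted first
intrinsic volumes to agree. In Section~\ref{sec:fiber} we analyze the
integrals in this criterion and obtain Theorem~\ref{thm:C}.
Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:wwp}, and
Section~\ref{sec:remarks} sharpens the second half of Theorem~\ref{thm:A}.

\section{Background and preparation}\label{sec:background}

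\subsection{The cosine transform}
Let $\calH$ be the space of functions $G\colon V\to\RR$ that are smooth away
from the origin and satisfy $G(ty)=|t|G(y)$ for $t\in\RR$. The cosine
transform is a bijection of the space of even smooth functions on $S^{n-1}$,
see \cite{Groemer}. Hence each $G\in\calH$ can be written as
\begin{equation}\label{eq:cosine}
G(y)=\frac12\int_{S^{n-1}}|\langle y,\zeta\rangle|\,g(\zeta)\,d\zeta
\end{equation}
with a unique even smooth $g$. \emph{We always extend $g$ to $V\setminus\{0\}$
as a homogeneous function of degree $-n-1$.}

Let $\vol$ be the volume form of $S^{n-1}$ and let $\rho(\zeta)=\zeta/|\zeta|$.
If $f$ is positively homogeneous of degree $-n$, then
\begin{equation}\label{eq:radial}
\rho^*(f\vol)=f(\zeta)\det(\zeta,\,\cdot\,,\dots,\,\cdot\,).
\end{equation}

\subsection{Valuations}
A \emph{smooth valuation} on an oriented manifold assigns to each compact
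submanifold with corners $X$ the number $\int_X\gamma+\int_{\nc(X)}\omega$.
Here $\gamma$ and $\omega$ are fixed smooth forms on the manifold and on its
cosphere bundle, and $\nc(X)$ is the normal cycle. Our arguments are local, so
orientability is no restriction.

For $X\subset V$, the normal cycle consists of the pairs
$(x,\zeta)\in X\times S^{n-1}$ such that $\zeta$ is an outer normal of $X$ at
$x$. It has no boundary, it annihilates all multiples of the contact form
$\alpha=\langle\zeta,dx\rangle$, and it is equivariant under diffeomorphisms
of $V$, which act on $V\times S^{n-1}$ as on the cosphere bundle.

We use three general results, none of which concerns the Weyl principle.

\begin{enumerate}
\item[(V1)] Smooth valuations form a sheaf. A smooth valuation on a vector
space extends continuously to all convex bodies, and is determined by this
extension \cite[Section~2.4]{Alesker2}.
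\item[(V2)] Smooth valuations form an algebra under the Alesker product
\cite{AleskerFu}. Restriction to an immersed submanifold takes smooth
valuations to smooth valuations and preserves products \cite{AleskerIG}.
\item[(V3)] The valuations $\mu_k^F$ are smooth, and
$\mu_k^F=c_k(\mu_1^F)^k$ with $c_k$ independent of $F$ \cite{Bernig}.
\end{enumerate}

\subsection{Reduction to a linear problem}
For $G\in\calH$, define a smooth valuation on $V$ by
\[
\mu^G(X)=\int_{\nc(X)}\omega,\qquad
\omega=\langle x,\zeta\rangle\,g(\zeta)\vol .
\]
It depends linearly on $G$. Its value on a convex body is the integral of the
support function against $g$. Since $g$ is even, $\mu^G$ is therefore even,
translation-invariant and of degree one, and $\mu^G([0,y])=G(y)$ by
\eqref{eq:cosine}. Thus $\mu^F=\mu_1^F$ for every norm $F$. By (V2) and (V3),
for any open $U\subset M$,
\begin{equation}\label{eq:reduction}
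\mu_k^F|_U=\mu_k^{F'}|_U\ \text{ for all }k
\quad\Longleftrightarrow\quad \mu^{F-F'}|_U=0 .
\end{equation}

\section{The first variation of the first intrinsic volume}
\label{sec:variation}

Fix $G\in\calH$. For $\eta\in T_pM^\perp$ put
$h^\eta=\langle h_p,\eta\rangle$. Given a unit vector $\nu\in T_pM$ and a
symmetric bilinear form $B$ on its orthogonal complement
$\nu^\perp\subset T_pM$, set
\[
Q_p(\nu,B)=\int_{T_pM^\perp}\det\big(B-h^\eta|_{\nu^\perp}\big)\,
g(\nu+\eta)\,d\eta .
\]
The domain has dimension $n-m$, and the integrand is
$O\big((1+|\eta|)^{m-n-2}\big)$, locally uniformly in $(p,\nu,B)$. So the
integral converges and is continuous in $(p,\nu,B)$. We write $Q_p=0$ if it
vanishes for all $\nu$ and $B$. The set of such points $p$ is closed.

\begin{proposition}\label{prop:criterion}
Let $U\subset M$ be open. Then $\mu^G|_U=0$ if and only if $Q_p=0$ for all
$p\in U$.
\end{proposition}

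\begin{proof}
Both conditions are local, so we may assume that $U$ is embedded and
diffeomorphic to $\RR^m$. Let $X\subset U$ be a compact domain with smooth
boundary. Denote by $\nu$ its outer unit normal in $M$, and put
$B_x(w,w')=\langle\partial_w\nu,w'\rangle$ for $w,w'\in T_x\partial X$. Let
$X_t$ be the image of $X$ under the local flow of a vector field $Y$ on $U$.
We claim that
\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}\mu^G(X_t)
=\int_{\partial X}\langle Y,\nu\rangle\,Q_x(\nu,B_x)\,dx .
\end{equation}

Extend $Y$ to a neighborhood of $X$ in $V$ and lift its flow to the cosphere
bundle. We have $d\omega=\alpha\wedge g\vol$. Since $\nc(X)$ is a cycle that
annihilates multiples of $\alpha$, Cartan's formula gives
\[
\frac{d}{dt}\Big|_{t=0}\mu^G(X_t)
=\int_{\nc(X)}\langle Y(x),\zeta\rangle\,g(\zeta)\vol .
\]
The integrand vanishes where $\zeta\perp T_xM$. The rest of $\nc(X)$ consists
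of the points $(x,\rho(\nu+\eta))$ with $x\in\partial X$ and
$\eta\in T_xM^\perp$. By \eqref{eq:radial}, we must compute the determinant of
the vector $\nu+\eta$ and its $n-1$ partial derivatives. The derivatives in
$\eta$ form an orthonormal basis of $T_xM^\perp$, and modulo this subspace
$\nu+\eta$ equals $\nu$. The remaining block is given by
\[
\langle\partial_w(\nu+\eta),w'\rangle=B_x(w,w')-h^\eta(w,w'),
\qquad w,w'\in T_x\partial X .
\]
So the determinant is $\det(B_x-h^\eta|_{\nu^\perp})$. As
$\langle Y,\nu+\eta\rangle=\langle Y,\nu\rangle$, this proves
\eqref{eq:variation}.

Suppose that $Q_p=0$ on $U$, and identify $U$ with $\RR^m$. If
$K\subset\RR^m$ is a convex body with smooth boundary, then
\eqref{eq:variation} shows that $\mu^G|_U(tK)$ is independent of $t>0$. As
$t\to0$ it tends to the value of $\mu^G$ on a point, which is zero. Such $K$
are dense among convex bodies, so $\mu^G|_U=0$ by (V1).

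Conversely, let $\mu^G|_U=0$. Since $Y$ is arbitrary, $Q_x(\nu,B_x)$ vanishes
along the boundary of every $X$. Each triple $(p,\nu,B)$ occurs for some $X$,
so $Q_p=0$.
\end{proof}

\section{The fiber integrals}\label{sec:fiber}

Fix $p\in M$ and write $T=T_pM$. For $N\in T^\perp$ and $0\leq j\leq m-1$,
the moment
\[
I_{N,j}(\xi)=\int_{T^\perp}\langle N,\eta\rangle^j\,g(\xi+\eta)\,d\eta
\]
is a smooth function of $\xi\in T\setminus\{0\}$. We now show that, up to a
constant factor, it is the Fourier transform of $(\partial_N^jG)|_T$ away from
the origin. Only the following consequence is needed.

\begin{lemma}\label{lem:slice}
If $\partial_N^jG=0$ on $T\setminus\{0\}$, then $I_{N,j}=0$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty(1-\cos rs)\,r^{-2}\,dr=\frac\pi2|s|$, polar coordinates
turn \eqref{eq:cosine} into
\[
\pi G(y)=\int_V\big(1-\cos\langle y,\zeta\rangle\big)\,g(\zeta)\,d\zeta .
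\]
The same integral with $|g|$ in place of $g$ is $O(|y|)$.

Let $\psi\in C_c^\infty(T\setminus\{0\})$, and let $\varphi$ be the Schwartz
function on $T$ with
$\psi(\xi)=\int_T\varphi(y)\exp(i\langle y,\xi\rangle)\,dy$. Note that
$\int_T\varphi=\psi(0)=0$. By Fubini's theorem and the evenness of $g$,
\[
\pi\int_TG(y+tN)\,\varphi(y)\,dy
=-\int_T\int_{T^\perp}\psi(\xi)\exp\big(it\langle N,\eta\rangle\big)\,
g(\xi+\eta)\,d\eta\,d\xi .
\]
We may differentiate $j$ times in $t$ under the integral signs. Indeed, for
$1\leq l\leq m-1$, homogeneity gives
$|\partial_N^lG(y+tN)|\leq C|y+tN|^{1-l}\leq C|y|^{1-l}$, which is integrable
against $|\varphi|$ on $T$. On the right, the differentiated integrands are
$O\big((1+|\eta|)^{m-n-2}\big)$ and have compact support in $\xi$. At $t=0$ we
obtain
\[
\pi\int_T\partial_N^jG(y)\,\varphi(y)\,dy
=-i^{\,j}\int_T\psi(\xi)\,I_{N,j}(\xi)\,d\xi .
\]
As $\psi$ is arbitrary, the lemma follows.
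\end{proof}

Let $r(p)$ be the largest rank of the forms $h^\eta$, $\eta\in T_pM^\perp$.

\begin{corollary}\label{cor:jets}
If $\partial_N^jG=0$ on $T_pM\setminus\{0\}$ for all $N\in\calN_p^1$ and
$0\leq j\leq\min(r(p),m-1)$, then $Q_p=0$.
\end{corollary}

\begin{proof}
The polynomial $\eta\mapsto\det(B-h^\eta|_{\nu^\perp})$ has degree at most
$\min(r(p),m-1)$, as one sees on each line through the origin. It depends only
on the orthogonal projection of $\eta$ to $\calN_p^1$. By polarization, it is
a linear combination of powers $\langle N,\eta\rangle^j$ with $N$ and $j$ as
in the statement. Hence $Q_p(\nu,B)$ is a linear combination of moments
$I_{N,j}(\nu)$ that vanish by Lemma~\ref{lem:slice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By homogeneity, Corollary~\ref{cor:jets} applies to $G=F-F'$ at every point.
Now use Proposition~\ref{prop:criterion} and \eqref{eq:reduction}.
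\end{proof}

\section{The weak Weyl principle}\label{sec:wwp}

\subsection{Geometric preliminaries}
In local coordinates, $\theta(x,a)=\sum_ia_i\,\partial_ie(x)$. Differentiating,
we see that the image of $d\theta$ at $(p,u)\in TM$ is
\[
Z_{p,u}=T_pM\oplus h_p(u,T_pM)\subset\calO_p^2 .
\]
If $Z_{p,u}=\calO_p^2$ for one $u\in T_pM$, then the same is true for a dense
set of $u$, because the minors of $h_p(u,\cdot)$ are polynomials in $u$.

The next two lemmas correspond to \cite[Lemmas~5.11 and~5.10]{FW}. For the
second we use the classical argument for reducing codimension by the Codazzi
equation, cf.\ \cite{Erbacher}.

\begin{lemma}\label{lem:onto}
If $\dim\calN_p^1\leq2$, then $Z_{p,u}=\calO_p^2$ for some $u$.
\end{lemma}

\begin{proof}
The vectors $h(a,a)$ span $\calN_p^1$, which settles the case
$\dim\calN_p^1\leq1$. Otherwise choose $a,b$ with $h(a,a)$ and $h(b,b)$
independent. If neither $u=a$ nor $u=b$ works, then $h(a,b)$ is a multiple of
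both of these vectors. So $h(a,b)=0$, and $u=a+b$ works.
\end{proof}

\begin{lemma}\label{lem:codazzi}
If $\dim\calN_x^1=1$ for all $x$ near $p$, and $r(p)\geq2$, then $\calO_x^2$
is constant near $p$.
\end{lemma}

\begin{proof}
Near $p$ write $h=qN$, where $N$ is a smooth normal field and $q$ is a
symmetric form of rank at least two. In coordinates,
$\partial_a\partial_be-q(a,b)N$ is a tangent field for all $a,b\in\RR^m$, so
its derivatives lie in $\calO^2$. Hence
\[
q(a,b)\,\partial_cN\equiv\partial_a\partial_b\partial_ce
\equiv q(a,c)\,\partial_bN \pmod{\calO^2}.
\]
Fix a point and a vector $c$. Since $\rank q\geq2$, there is a vector $a$
outside the kernel of $q$ with $q(a,c)=0$. Choosing $b$ with $q(a,b)\neq0$, we
get $\partial_cN\in\calO^2$. Thus all first derivatives of the frame
$\partial_1e,\dots,\partial_me,N$ of $\calO^2$ lie in $\calO^2$, which is
therefore locally constant.
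\end{proof}

\subsection{When WWP fails}
As in \cite[Proposition~5.5]{FW}, constant rank can replace directional
regularity. In this form the result also covers
\cite[Examples~5.6 and~5.7]{FW}.

\begin{proposition}\label{prop:fails}
Let $m\geq3$. If $\theta|_{SM}$ has constant rank near $(p,u)\in SM$, and
$Z_{p,u}\neq\calO_p^2$, then WWP fails at $p$.
\end{proposition}

\begin{proof}
Write $T=T_pM$, and $S(T)$ for its unit sphere. The space $\calO_p^2$ is
spanned by $Z_{p,u}$ and the vectors $h(w,w)$ with $w\perp u$. So there is
$w\in S(T)$ with $w\perp u$ and $N:=h(w,w)\notin Z_{p,u}$.

We first construct the norms. By the constant rank theorem, there are an open
neighborhood $U$ of $p$ and an open cap $D\subset S^{n-1}$, centered at $u$
and of radius less than $\pi/4$, such that $\theta(SU)\cap D$ lies in a
submanifold to which $N$ is not tangent at $u$. After shrinking $D$, we find a
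smooth function $\ell$ on $D$ that vanishes on $\theta(SU)\cap D$ and has
$\partial_N\ell>0$ on $T\cap D$. Take $\chi\in C_c^\infty(D)$ with $\chi\geq0$
and $\chi(u)>0$. Let $G\in\calH$ be equal to $\chi\ell$ on $D$ and to zero on
$S^{n-1}\setminus(D\cup-D)$. Then $G$ vanishes on $T_xM$ for $x\in U$, and
$|\cdot|+\varepsilon G$ is a norm for small $\varepsilon>0$. By
\eqref{eq:reduction} and Proposition~\ref{prop:criterion}, it suffices to show
that $Q_p\neq0$.

Suppose that $Q_p=0$. For $\nu\in S(T)$ orthogonal to $w$, take
$B=\operatorname{diag}(0,s,\dots,s)$ in an orthonormal basis of $\nu^\perp$
that starts with $w$. The coefficient of $s^{m-2}$ in $Q_p(\nu,B)$ is
$-I_{N,1}(\nu)$. So the smooth function $I_{N,1}$ vanishes on
$S(T)\cap w^\perp$, and we can write $I_{N,1}(\nu)=\langle w,\nu\rangle J(\nu)$
with $J$ bounded on $S(T)$.

Differentiate \eqref{eq:cosine}, and use \eqref{eq:radial} to pass from the
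sphere to the cylinder $S(T)+T^\perp$. For $y\in T\setminus\{0\}$ this gives
\[
\partial_NG(y)
=\frac12\int_{S^{n-1}}\sign\langle y,\zeta\rangle\,
\langle N,\zeta\rangle\,g(\zeta)\,d\zeta
=\frac12\int_{S(T)}\sign\langle y,\nu\rangle\,
\langle w,\nu\rangle\,J(\nu)\,d\nu .
\]
Hence for $y\in T\setminus\RR w$,
\[
\int_{-R}^R\partial_NG(y+sw)\,ds
=\frac12\int_{S(T)}\big(|\langle y+Rw,\nu\rangle|
-|\langle y-Rw,\nu\rangle|\big)J(\nu)\,d\nu .
\]
By bounded convergence, this tends as $R\to\infty$ to
\[
L(y)=\int_{S(T)}\langle y,\nu\rangle\,\sign\langle w,\nu\rangle\,J(\nu)\,d\nu,
\]
which is a linear function of $y$.

Since $m\geq3$, there is $u'\in S(T)$ orthogonal to $u$ and $w$. The lines
$u'+\RR w$ and $u+u'+\RR w$ miss the cones over $\pm D$. So
$L(u')=L(u+u')=0$, and therefore $L(u)=0$. On the other hand, the line
$u+\RR w$ misses the cone over $-D$. On $T\cap D$ the $0$-homogeneous function
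$\partial_NG$ equals $\chi\,\partial_N\ell$, which is nonnegative, and positive
at $u$. Hence $L(u)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Full rank is an open condition, and $\dim Z_{p,u}\leq2m<\dim\calO_p^2$. So
Proposition~\ref{prop:fails} applies.
\end{proof}

\subsection{When WWP holds}

\begin{proposition}\label{prop:holds}
Let $G\in\calH$ vanish on $T_xM$ for all $x$ near $p$, and let
$Z_{p,u}=\calO_p^2$ for some $u$. Then $Q_p=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $r(p)\leq1$;
\item[(ii)] $T_xM\subset\calO_p^2$ for all $x$ near $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity, it is enough to check the hypothesis of
Corollary~\ref{cor:jets} on the dense set of $u\in T_pM\setminus\{0\}$ with
$Z_{p,u}=\calO_p^2$. Since $G\circ\theta=0$ near $(p,u)$, we have $G(u)=0$, and
$d_uG$ vanishes on $Z_{p,u}\supset\calN_p^1$. This settles (i). In case (ii),
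$\theta$ is near $(p,u)$ a submersion into the linear space $\calO_p^2$. So
$G$ vanishes on a neighborhood of $u$ in $\calO_p^2$, and $\partial_N^jG(u)=0$
for all $N\in\calN_p^1$ and all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $U\subset M$ be open, and let $G=F-F'$ vanish on $T_xM$ for all $x\in U$.
By \eqref{eq:reduction}, Proposition~\ref{prop:criterion} and the continuity
of $Q$, it suffices to show that $Q_p=0$ on a dense subset of $U$.

Let $n\leq m+2$. The function $\dim\calN_x^1\in\{0,1,2\}$ is lower
semicontinuous, hence locally constant on a dense open subset of $U$. Let $p$
be in this subset. By Lemma~\ref{lem:onto}, we only have to check (i) or (ii)
of Proposition~\ref{prop:holds}. If (i) fails, then either $\dim\calN_p^1=2$
and $\calO_p^2=V$, or $\dim\calN_p^1=1$ and Lemma~\ref{lem:codazzi} applies.
In both cases (ii) holds.

Now let $m<n\leq2m$. In a chart, form the $n\times n$ matrix
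\begin{equation}\label{eq:matrix}
A=\big(\partial_1e,\dots,\partial_me,\;
\partial_1\partial_1e,\dots,\partial_1\partial_{n-m}e\big).
\end{equation}
If $A(p)$ is invertible, then $Z_{p,u}=\calO_p^2=V$ for $u=\partial_1e(p)$, and
Proposition~\ref{prop:holds}(ii) applies. So $e$ satisfies WWP as soon as such
points are dense in $M$.

Fix a dense sequence $(p_i)$ in $M$ and a chart centered at each $p_i$. The
set $W_i$ of immersions with $A(p_i)$ invertible is open. It is also dense:
adding to $e$ a small homogeneous quadratic map times a fixed cutoff function
produces any small change in the last $n-m$ columns of $A(p_i)$, and does not
change the first $m$. The immersions form an open subset of the Baire space
$C^\infty(M,V)$ \cite[Chapter~II]{GG}. Hence $\bigcap_iW_i$ is the required
dense residual set.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

It is asked in \cite[Section~6]{FW} whether the residual set in
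Theorem~\ref{thm:A} can be replaced by an open dense one. A standard
transversality argument shows that it can.

\begin{proposition}
For $m<n\leq2m$, WWP holds on an open dense set of immersions
$M\looparrowright V$.
\end{proposition}

\begin{proof}
Take a countable, locally finite cover of $M$ by compact sets $K_i$, each
contained in a chart, and let $A_i$ be the matrix function \eqref{eq:matrix}
in that chart. Let $\Sigma_l$ be the manifold of $n\times n$ matrices of rank
$l$. Denote by $W$ the set of immersions such that each $A_i$ is transverse to
each $\Sigma_l$ at all points of $K_i$.

The entries of $A_i$ are distinct coordinates of the $2$-jet of $e$. So $W$ is
dense by Thom's jet transversality theorem \cite[Theorem~II.4.9]{GG} and the
Baire property. The tangent space of $\Sigma_l$ at $A$ consists of the
matrices $PA+AP'$ with $P,P'$ arbitrary. Thus transversality at $x$ means that
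\[
(v,P,P')\longmapsto\partial_vA_i(x)+PA_i(x)+A_i(x)P'
\]
is onto. The $3$-jets over $K_i$ that violate this form a closed set, and the
union of these sets is closed by local finiteness. So $W$ is open.

For $e\in W$, the set $\{x\in K_i:\det A_i(x)=0\}$ lies in finitely many
submanifolds of positive codimension, and has measure zero. The points at
which some $A_i$ is invertible are therefore dense, and $e$ satisfies WWP by
the proof of Theorem~\ref{thm:A}.
\end{proof}

The other question in \cite[Section~6]{FW} is whether Fu's conjecture holds in
codimensions one and two when the immersion is also allowed to vary. Our
arguments keep the immersion fixed and do not decide it.

\end{document}
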